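\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem*{IntroA}{Theorem \ref{main}}
\newtheorem*{IntroB}{Proposition \ref{tubes}}
\newtheorem*{IntroC}{Theorem \ref{meet} (short form)}
\theoremstyle{definition}
\newtheorem{Exam}[Theo]{Example}
\numberwithin{equation}{section}

\newcommand{\rep}{\operatorname{rep}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\reg}{\mathcal{R}\mathrm{eg}}

\begin{document}

\title[Semi-stable subcategories and the defect]
{Semi-stable subcategories and the defect of a Euclidean quiver}
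\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ingalls, Paquette and Thomas determined the semi-stable subcategories of the
category of representations of a Euclidean quiver. We give a short proof of
their theorem from King's inequalities, the Euler form and the sign of the
defect. The main step is to move a stability condition in the direction of the
defect until a preprojective representation becomes semi-stable. The same
method recovers their description of the intersections of semi-stable
subcategories.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The classification}
Fix an algebraically closed field $k$ and a finite acyclic quiver $Q$, and let
$\rep(Q)$ be the category of its finite-dimensional representations. King
\cite{King} attached to each linear form $\theta$ on the Grothendieck group a
subcategory of $\theta$-semi-stable representations. This subcategory is
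\emph{wide}: it is full, and closed under kernels, cokernels and extensions.
Which wide subcategories are obtained in this way?

A wide subcategory is called \emph{finitely generated} if it is equivalent to
$\rep(Q')$ for a finite acyclic quiver $Q'$; other customary forms of this
definition are compared in Lemma \ref{fg}. Ingalls and Thomas \cite{IT} proved
that all such subcategories are semi-stable. For Euclidean $Q$, the full answer
was found by Ingalls, Paquette and Thomas \cite{IPT}. As in that paper, $Q'$ is
\emph{possibly disconnected Euclidean} if exactly one of its components is
Euclidean and the rest are Dynkin. A representation of such a quiver is
\emph{regular} if its restriction to the Euclidean component is regular.

\begin{IntroA}[\cite{IPT}]
Let $Q$ be a connected Euclidean quiver. A wide subcategory $\B$ of $\rep(Q)$
is semi-stable precisely when one of the following holds.
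\begin{enumerate}[$(i)$]
\item $\B$ is finitely generated.
\item $\B$ is the category of regular objects of a wide subcategory $\A$ of
$\rep(Q)$, where $\A\simeq\rep(Q')$ and $Q'$ is possibly disconnected Euclidean.
\end{enumerate}
\end{IntroA}

Our purpose is to give an elementary proof of this theorem. The proof in
\cite[Section 5]{IPT} rests on the spanning theorem for semi-invariants of
quivers, on Kac's canonical decomposition, on perpendicular categories and on
the completion of exceptional sequences. The proof below, which occupies
Sections \ref{secfg} and \ref{secmain}, needs none of these. It also makes no
use of the tubes.

\subsection*{Simple objects and the defect}
The argument has three steps. First, if the Ext-quiver of a wide subcategory has
no oriented cycle, we write down a stability condition whose stable objects are
its simple objects. Second, if the Ext-quiver has an oriented cycle, then
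summing along the cycle gives a multiple of the null root, and this forces the
defect $\partial$ to vanish on the subcategory. Third, we connect the two
categories in (ii) by a line of stability conditions. If $\B$ is given by
$\theta$, then $\A$ is given by $\theta-c\partial$, where $c$ is the least value
of $\theta/\partial$ on a preprojective indecomposable. If $\A$ is given by
$\theta$, then $\B$ is given by $\theta+\partial$.

The conclusions of the first two steps are known, and we only supply direct
proofs. The first is the theorem of \cite[Section 2.6]{IT}. It was obtained
there by tilting theory, and was extended to finite-dimensional algebras by
Yurikusa \cite{Yu}; see also \cite{BST}. Our formula involves subtracting the
total dimension, a device familiar from slope stability, which is applied to a
single brick in \cite{MP}. The second step gives a dichotomy due to Dichev
\cite[Theorem 3.2.15]{Di}, which is reproved in \cite[Section 9]{IPT} through
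the derived category. The study of a wide subcategory through its simple objects
goes back to Ringel \cite{Ri}, who also considers cycles of extensions between
orthogonal bricks in \cite{Ri2}. We have not met the third step in the
literature.

\subsection*{Tubes and intersections}
The last two sections are not needed for Theorem \ref{main}. They derive two
further results of \cite{IPT} from its proof.

\begin{IntroB}[\cite{IPT}]
A wide subcategory is of type $(ii)$ if and only if its objects are regular and
it has infinitely many indecomposables in every tube.
\end{IntroB}

\begin{IntroC}
Only finitely many intersections of semi-stable subcategories fail to be
semi-stable. Each of them consists of regular representations and is the
intersection of two semi-stable subcategories.
\end{IntroC}

Here we encode a wide subcategory of a tube by a noncrossing partition. Such
encodings are well established \cite{Di,Kr,HR,Ch}, and we prove the little that
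we need. The results of \cite{IPT} on the fan of canonical presentations are not
treated here.

\section{Background from representation theory}

Let $Q$ have $n$ vertices, and let $d_M\in\Z^n$ be the dimension vector of $M$.
When a form on $\Z^n$ is evaluated at $d_M$, we often write $M$ in place of
$d_M$. The Euler form is bilinear and satisfies
$$\langle M,N\rangle=\dim\Hom(M,N)-\dim\Ext^1(M,N).$$
Put $q(x)=\langle x,x\rangle$. We write $\dim M$ for the total dimension of $M$.

A wide subcategory $\A$ is an abelian category whose objects have finite length.
It is closed under direct summands, and its groups $\Ext^1$ agree with those of
$\rep(Q)$. Its objects are the iterated extensions of its simple objects, so
these determine $\A$. The \emph{Ext-quiver} $Q_\A$ has a vertex for each simple
object of $\A$, up to isomorphism, and $e(S,T)=\dim\Ext^1(S,T)$ arrows from $S$
to $T$. For vertices $S,T$ of $Q_\A$, Schur's lemma gives
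\begin{equation}\label{euler}
\langle S,S\rangle=1-e(S,S),\qquad \langle S,T\rangle=-e(S,T)\quad(S\neq T).
\end{equation}

A \emph{weight} is an additive map $\theta:\Z^n\to\mathbb R$. We use King's
numerical form of semi-stability \cite{King}, with the signs of \cite{IPT}. Thus
$M$ is \emph{$\theta$-semi-stable} if $\theta(M)=0$ and $\theta(N)\le0$ for all
subrepresentations $N$ of $M$. These representations form a wide subcategory
$\W(\theta)$. Its simple objects are the \emph{$\theta$-stable} ones, that is,
the nonzero $M$ with $\theta(M)=0$ and $\theta(N)<0$ for $0\ne N\subsetneq M$.
In \cite{IPT} weights are integral. This makes no difference, as our proof
realizes every subcategory in Theorem \ref{main} by an integral weight.

Recall that a connected quiver is Dynkin if $q$ is positive definite, and
Euclidean if $q$ is positive semi-definite but not definite. From now on, a
Euclidean quiver is connected unless we say otherwise. We call a representation
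preprojective, regular or preinjective if all its indecomposable summands are,
and we write $\reg$ for the category of regular representations. The following
textbook facts are all that Theorem \ref{main} requires of the Euclidean case;
see \cite{CBl} or \cite[Chapter XI]{SS}.

\begin{Prop}\label{facts}
Let $Q$ be Euclidean, with null root $\delta$ and defect
$\partial=\langle\delta,-\rangle$.
\begin{enumerate}[$(1)$]
\item For $x\in\Z^n$, we have $q(x)=0$ if and only if $x\in\Z\delta$. Moreover,
$\langle x,\delta\rangle=-\partial(x)$ for all $x$.
\item An indecomposable $M$ is preprojective, regular or preinjective according
as $\partial(M)<0$, $\partial(M)=0$ or $\partial(M)>0$. In the first case,
$q(M)=1$.
\item If $P$ is preprojective, $R$ is regular and $I$ is preinjective, then
$\Hom(R,P)$, $\Hom(I,P)$ and $\Hom(I,R)$ are zero.
\end{enumerate}
\end{Prop}

By (3), subrepresentations of preprojectives are preprojective, and quotients of
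preinjectives are preinjective. Also, a subrepresentation of a regular
representation is the direct sum of a preprojective and a regular one. We call
$M$ \emph{isotropic} if $d_M$ is a positive multiple of $\delta$.

\section{Finitely generated subcategories}\label{secfg}

In this section, $Q$ is at first an arbitrary acyclic quiver; the last two
results concern the Euclidean case. We begin by reading finite generation from
the Ext-quiver. Loops count as oriented cycles.

\begin{Lemma}\label{fg}
A wide subcategory $\A$ is finitely generated if and only if $Q_\A$ has no
oriented cycle. In this case its simple objects have linearly independent
dimension vectors, and can be listed as $S_1,\dots,S_r$ with $e(S_i,S_j)=0$ for
$i\le j$.
\end{Lemma}

\begin{proof}
If $\A\simeq\rep(Q')$, then $Q_\A\cong Q'$ is acyclic. Conversely, let $Q_\A$ be
acyclic. Any finite set of its vertices can be listed so that $e(S_i,S_j)=0$ for
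$i\le j$. By \eqref{euler}, the matrix $(\langle S_i,S_j\rangle)$ is then
unitriangular, so the $d_{S_i}$ are independent. Hence there are at most $n$
vertices, and we list them all in this way.

Let $X_r=S_1\oplus\dots\oplus S_r$. For $j=r,\dots,1$ in turn, form the
universal extension
$$0\to S_j^{m}\to X_{j-1}\to X_j\to0,\qquad m=\dim\Ext^1(X_j,S_j).$$
Since $e(S_j,S_l)=0$ for $l\ge j$, we get inductively that
$\Ext^1(X_{j-1},S_l)=0$ for $l\ge j$. So $X_0$ is projective in $\A$. It maps
onto every $S_i$, and is therefore a generator. Thus $\A$ is the module category
of the finite-dimensional algebra $\End(X_0)$, which is hereditary because
$\Ext^1$ is right exact on $\A$. As $k$ is algebraically closed, this algebra is
Morita equivalent to the path algebra of an acyclic quiver.
\end{proof}

In \cite{IPT}, finite generation is also expressed by the existence of a
projective generator, or of a generating exceptional sequence. The proof just
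given covers the first of these, and it exhibits the exceptional sequence
$(S_1,\dots,S_r)$. Conversely, a wide subcategory generated by an exceptional
sequence is equivalent to $\rep(Q')$ for an acyclic $Q'$ \cite[Lemma 5]{CB}. We
quote this only to match the definitions, and do not use it below.

\begin{Prop}[Ingalls--Thomas]\label{weight}
Every finitely generated wide subcategory $\A$ equals $\W(\theta)$ for an
integral weight $\theta$.
\end{Prop}

\begin{proof}
List the simple objects as in Lemma \ref{fg}. Define positive integers
$a_r,\dots,a_1$ recursively, and then $\theta$, by
$$a_j=\dim S_j+\sum_{i>j}a_i\,e(S_i,S_j),\qquad
\theta(M)=\sum_{i}a_i\langle S_i,M\rangle-\dim M.$$
By \eqref{euler}, $\theta(S_j)=0$. Let $0\neq N\subsetneq S_j$. A nonzero map
$S_i\to S_j$ is surjective, so $\Hom(S_i,N)=0$ for all $i$. Therefore
$\theta(N)\le-\dim N<0$, and $S_j$ is stable.

If $M$ is any stable representation, then
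$\sum a_i\langle S_i,M\rangle=\dim M>0$, so there is a nonzero map $S_i\to M$
for some $i$. Both ends are simple in $\W(\theta)$, whence $M\cong S_i$. So $\A$
and $\W(\theta)$ have the same simple objects.
\end{proof}

\begin{Prop}[compare \cite{Di}]\label{cycle}
Let $Q$ be Euclidean. A wide subcategory $\A$ which is not finitely generated is
contained in $\reg$ and has an isotropic object.
\end{Prop}

\begin{proof}
By Lemma \ref{fg}, $Q_\A$ has an oriented cycle. Let $M$ be the direct sum of
the distinct vertices on it. Each of them has an arrow from, and an arrow to, a
vertex of the cycle. So \eqref{euler} gives
$$\langle M,T\rangle\le0\quad\text{and}\quad\langle T,M\rangle\le0$$
for every simple object $T$ of $\A$, whether on the cycle or not. Summing over
the cycle, we find $q(M)\le0$, so $d_M=m\delta$ with $m>0$. The two inequalities
now read $m\partial(T)\le0$ and $-m\partial(T)\le0$. Hence $\partial$ vanishes
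on $\A$, and every indecomposable of $\A$ is regular.
\end{proof}

\begin{Lemma}\label{type}
Let $Q$ be Euclidean and let $\A\simeq\rep(Q')$ be a finitely generated wide
subcategory. Then $Q'$ is possibly disconnected Euclidean if and only if $\A$
has an isotropic object. In this case, the regular objects of $\A$ are those of
$\A\cap\reg$.
\end{Lemma}

\begin{proof}
By Lemma \ref{fg}, the Grothendieck group of $\rep(Q')$ embeds in $\Z^n$, and
the embedding preserves Euler forms. So the quadratic form of $Q'$ is positive
semi-definite, with radical of rank at most one. Thus at most one component of
$Q'$ is Euclidean, and the others are Dynkin. A Euclidean component is present
exactly when $q$ vanishes on a nonzero object of $\A$, that is, when $\A$ has an
isotropic object.

The null root $\delta'$ of this component is then sent to $m\delta$ with $m>0$,
so $\langle\delta',-\rangle=m\partial$ on $\A$. An indecomposable of $\rep(Q')$
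is regular if and only if $\langle\delta',-\rangle$ vanishes on it; this
includes the indecomposables of the Dynkin components. The last assertion
follows.
\end{proof}

\section{Moving along the defect --- proof of Theorem \ref{main}}\label{secmain}

For the rest of the paper, $Q$ is Euclidean. We first show that a single
isotropic semi-stable object fixes the sign of a weight outside $\reg$.

\begin{Lemma}\label{signs}
If $\W(\theta)$ has an isotropic object $M$, then $\theta(\delta)=0$,
$\theta\le0$ on preprojectives, and $\theta\ge0$ on preinjectives.
\end{Lemma}

\begin{proof}
Write $d_M=m\delta$. Clearly $\theta(\delta)=0$. Suppose that $P$ is
preprojective with $\theta(P)>0$, and of least dimension with these properties.
Then $\theta\le0$ on the proper subrepresentations of $P$, so $\theta>0$ on its
nonzero quotients. Since $\langle P,M\rangle=-m\partial(P)>0$, there is a
nonzero map $P\to M$. Its image contradicts the semi-stability of $M$. The
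statement on preinjectives is dual, using
$\langle M,I\rangle=m\partial(I)>0$ for nonzero preinjective $I$.
\end{proof}

Let $\R(\theta)$ be the category of regular $M$ such that $\theta(M)=0$ and
$\theta(N)\le0$ for all \emph{regular} subrepresentations $N$ of $M$. As
$\partial$ vanishes on $\reg$,
\begin{equation}\label{shift}
\R(\theta+t\partial)=\R(\theta)\quad\text{for all }t\in\mathbb R.
\end{equation}
Any subrepresentation of a regular $M$ is the direct sum of a preprojective and
a regular one. Hence
\begin{equation}\label{restrict}
\W(\theta)\cap\reg=\R(\theta)\quad\text{if $\theta\le0$ on preprojectives.}
\end{equation}

\begin{Prop}\label{slide}
If $\theta(\delta)=0$, then $\R(\theta)=\A\cap\reg$ for a finitely generated
wide subcategory $\A$.
\end{Prop}

\begin{proof}
The forms $q$, $\theta$ and $\partial$ descend to the lattice $\Z^n/\Z\delta$,
where $q$ is positive definite and so takes the value $1$ only finitely often.
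Therefore the ratio $\theta(P)/\partial(P)$ takes finitely many values as $P$
runs through the preprojective indecomposables. Let $c$ be the least value,
attained at $P_0$, and put
$$\theta_0=\theta-c\partial,\qquad \A=\W(\theta_0).$$
Since $\partial(P)<0$, we have $\theta_0\le0$ on preprojectives, and
$\theta_0(P_0)=0$. The subrepresentations of $P_0$ are preprojective, so
$P_0\in\A$. Thus $\A\not\subseteq\reg$, and $\A$ is finitely generated by
Proposition \ref{cycle}. Finally, $\A\cap\reg=\R(\theta_0)=\R(\theta)$ by
\eqref{restrict} and \eqref{shift}.
\end{proof}

\begin{Theo}[\cite{IPT}]\label{main}
Let $Q$ be a connected Euclidean quiver. A wide subcategory $\B$ of $\rep(Q)$
is semi-stable precisely when one of the following holds.
\begin{enumerate}[$(i)$]
\item $\B$ is finitely generated.
\item $\B$ is the category of regular objects of a wide subcategory $\A$ of
$\rep(Q)$, where $\A\simeq\rep(Q')$ and $Q'$ is possibly disconnected Euclidean.
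\end{enumerate}
\end{Theo}

\begin{proof}
Suppose that $\B=\W(\theta)$ is not finitely generated. By Proposition
\ref{cycle}, it lies in $\reg$ and has an isotropic object. By Lemma \ref{signs}
and \eqref{restrict}, $\theta(\delta)=0$ and $\B=\R(\theta)$. Proposition
\ref{slide} gives $\B=\A\cap\reg$ with $\A$ finitely generated. The isotropic
object belongs to $\A$, so (ii) holds by Lemma \ref{type}.

Conversely, case (i) is Proposition \ref{weight}. In case (ii), that proposition
gives $\A=\W(\theta)$ with $\theta$ integral. By Lemma \ref{type}, $\A$ has an
isotropic object and $\B=\A\cap\reg$. By Lemma \ref{signs}, the integral weight
$\theta+\partial$ is negative on the preprojective indecomposables and positive
on the preinjective ones. Hence $\W(\theta+\partial)\subseteq\reg$, and
\eqref{restrict} and \eqref{shift} yield
\[
\W(\theta+\partial)=\R(\theta+\partial)=\R(\theta)=\W(\theta)\cap\reg=\B.\qedhere
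\]
\end{proof}

\begin{Exam}
Let $Q$ have arrows $3\to2$, $2\to1$ and $3\to1$. Then $\delta=(1,1,1)$ and
$\partial(x)=x_3-x_1$. Modulo $\delta$, the preprojective roots are $(1,0,0)$
and $(1,1,0)$. For $\theta(x)=x_2+x_3-2x_1$, the ratios $\theta/\partial$ are
$2$ and $1$, so $c=1$ and $\theta_0(x)=x_2-x_1$. The category $\A=\W(\theta_0)$
consists of the representations in which the arrow $2\to1$ is invertible. It is
equivalent to the category of representations of the Kronecker quiver, and
$\W(\theta)$ is its regular part.
\end{Exam}

\section{Heights in a tube --- proof of Proposition \ref{tubes}}

In this section and the next, we use the standard structure of $\reg$; see
\cite{CBl,SS}. It is a wide subcategory, and is the direct sum of a
$\mathbb P^1(k)$-family of tubes, with no morphisms or extensions between
distinct tubes. All but finitely many tubes are \emph{homogeneous}, meaning of
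rank one.

In a tube of rank $r$, the indecomposables can be labelled $M_{a,b}$, for
integers $a<b$, with $(a,b)$ and $(a+r,b+r)$ giving the same object. The number
$b-a$ is the \emph{quasi-length}, and $M_{a,a+r}$ has dimension vector $\delta$.
The nonzero proper regular subrepresentations of $M_{a,b}$ are the $M_{a,c}$
with $a<c<b$, and there are exact sequences
\begin{equation}\label{ses}
0\to M_{a,c}\to M_{a,b}\to M_{c,b}\to0.
\end{equation}
The quasi-simples $E_a=M_{a,a+1}$ satisfy
$\langle E_a,E_b\rangle=[a\equiv b]-[a\equiv b+1]$. Here congruences are modulo
$r$, and a bracket is $1$ or $0$ as its content is true or false.

A weight $\theta$ with $\theta(\delta)=0$ defines on each tube an $r$-periodic
\emph{height} $h:\Z\to\mathbb R$, unique up to a constant, by
$\theta(M_{a,b})=h(b)-h(a)$. Then $M_{a,b}\in\R(\theta)$ if and only if
\begin{equation}\label{height}
h(a)=h(b)\ge h(c)\quad\text{whenever }a<c<b.
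\end{equation}
The heights of the non-homogeneous tubes can be prescribed freely. Indeed, the
weight
\begin{equation}\label{prescribe}
\theta=-\sum_{\text{non-homogeneous tubes}}\ \ \sum_{a=0}^{r-1}
h(a)\langle E_a,-\rangle
\end{equation}
vanishes at $\delta$ and has $\theta(E_b)=h(b+1)-h(b)$ in each of these tubes.

\begin{Lemma}\label{typeii}
The subcategories of type $(ii)$ are the $\R(\theta)$ with $\theta(\delta)=0$.
Each has infinitely many indecomposables in every tube.
\end{Lemma}

\begin{proof}
The proof of Theorem \ref{main} shows that every subcategory of type (ii) has
this form. Conversely, let $\theta(\delta)=0$, and in any tube choose $a$ with
$h(a)$ maximal. By \eqref{height}, $\R(\theta)$ contains the isotropic objects
$M_{a,a+mr}$ for all $m\ge1$. Now apply Proposition \ref{slide} and Lemma
\ref{type}.
\end{proof}

By an \emph{$r$-partition} we mean a partition of $\Z$ which is invariant under
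translation by $r$ and is noncrossing. Writing $\sim$ for its equivalence
relation, the latter condition says that $a<b<c<d$, $a\sim c$ and $b\sim d$
imply $a\sim b$. A block $B$ has \emph{width} $\sup B-\inf B$, and is
\emph{periodic} if $B+r=B$. We will use two observations.
\begin{enumerate}[(P1)]
\item If an element of $B$ lies between two elements of another block $B'$, then
so does all of $B$. In particular, $B$ has finite width, smaller than that of
$B'$.
\item A block of width at least $r$ is periodic.
\end{enumerate}
The first is the noncrossing condition. For the second, take $a\sim b$ with
$b\ge a+r$. Either $b=a+r$, or $a<a+r<b<b+r$ with $a+r\sim b+r$. In both cases
$a\sim a+r$.

\begin{Lemma}\label{partition}
Let $\C\subseteq\reg$ be wide and let $\T$ be a tube of rank $r$. There is an
$r$-partition such that, for $a<b$, we have $a\sim b$ if and only if
$M_{a,b}\in\C$. It has a periodic block if and only if $\C$ has infinitely many
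indecomposables in $\T$.
\end{Lemma}

\begin{proof}
If two terms of \eqref{ses} lie in $\C$, then so does the third; this gives
transitivity. For $a<b<c<d$, the object $M_{b,c}$ is the image of a map
$M_{a,c}\to M_{b,d}$; this gives the noncrossing condition. The last assertion
follows from (P2), as only finitely many indecomposables of $\T$ have
quasi-length less than $r$.
\end{proof}

\begin{Lemma}\label{realize}
Given an $r$-partition with a periodic block $B$, there is an $r$-periodic
function $h$ such that, for $a<b$, we have $a\sim b$ if and only if
\eqref{height} holds.
\end{Lemma}

\begin{proof}
The blocks fall into finitely many orbits under translation by $r$. Number these
orbits $1,2,\dots$ in order of weakly increasing width, and let $h(a)$ be the
number of the orbit of the block of $a$. By (P1), $a\sim b$ implies
\eqref{height}, and $B$ is the only block of infinite width. So $h$ attains its
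maximum exactly on $B$.

Conversely, assume \eqref{height}. As $h(a)=h(b)$, we have $b\sim a+mr$ for some
$m\in\Z$. If $a\in B$, it follows that $b\in B$. Otherwise \eqref{height} shows
that $a$ and $b$ lie strictly between the same two consecutive elements $x<y$ of
$B$. By (P1), so does $a+mr$. Since $y-x\le r$, we get $m=0$.
\end{proof}

\begin{Prop}[\cite{IPT}]\label{tubes}
A wide subcategory is of type $(ii)$ if and only if its objects are regular and
it has infinitely many indecomposables in every tube.
\end{Prop}

\begin{proof}
Necessity is in Lemma \ref{typeii}. Let $\C$ satisfy the conditions. Lemmas
\ref{partition} and \ref{realize} provide a height on each tube, necessarily
constant if the tube is homogeneous. For the weight $\theta$ of
\eqref{prescribe}, the wide subcategories $\C$ and $\R(\theta)$ have the same
indecomposables. So $\C=\R(\theta)$, which is of type (ii) by Lemma
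\ref{typeii}.
\end{proof}

\section{Intersections --- proof of Theorem \ref{meet}}

One more fact about partitions is needed.

\begin{Lemma}\label{two}
Suppose that an $r$-partition has no periodic block, and that $a\not\sim a+r-1$
for all $a$. Then it is the common refinement of two $r$-partitions which have
periodic blocks.
\end{Lemma}

\begin{proof}
By (P2), all widths are less than $r$. The \emph{span} of a block is the
smallest interval of $\Z$ containing it. Call a block \emph{outer} if none of
its elements lies between two elements of another block. Distinct outer blocks
have disjoint spans. These spans cover $\Z$, since by (P1) a widest block whose
span contains a given integer is outer.

If the outer blocks formed one orbit under translation by $r$, each span would
have $r$ elements, giving $a\sim a+r-1$ for some $a$. So there are outer blocks
$B_1,B_2$ in different orbits. For $i=1,2$, merge the blocks in the orbit of
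$B_i$ into one periodic block. No element of this block lies between two
elements of another, so the result is still noncrossing. The two merged blocks
are disjoint, and hence the common refinement is the original partition.
\end{proof}

\begin{Theo}[\cite{IPT}]\label{meet}
A wide subcategory $\C$ is an intersection of semi-stable subcategories, but is
not itself semi-stable, if and only if the following hold.
\begin{enumerate}[$(a)$]
\item $\C\subseteq\reg$, and $\C$ contains every homogeneous tube.
\item In a non-homogeneous tube of rank $r$, either $\C$ has infinitely many
indecomposables, or it has none of quasi-length $r-1$.
\item In at least one tube, $\C$ has only finitely many indecomposables.
\end{enumerate}
There are finitely many such $\C$, and each is the intersection of two
semi-stable subcategories.
\end{Theo}

In the notation of \cite[Section 10]{IPT}, the first alternative in (b) is the
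case $J_i\neq\emptyset$, and the indecomposables of quasi-length $r-1$ form the
set $\mathcal O_{\T_i}$.

\begin{proof}
Suppose that $\C=\bigcap_i\W(\theta_i)$ is not semi-stable. By Propositions
\ref{weight} and \ref{cycle}, $\C$ lies in $\reg$ and has an isotropic object.
Lemma \ref{signs} and \eqref{restrict} show that $\theta_i(\delta)=0$ for all
$i$ and that $\C=\bigcap_i\R(\theta_i)$. Heights are constant on homogeneous
tubes, which gives (a). If $M_{a,a+r-1}\in\C$, then by \eqref{height} the height
of each $\theta_i$ on this tube is maximal at $a$. So $M_{a,a+mr}\in\C$ for all
$m\ge1$, which gives (b). Proposition \ref{tubes} and Theorem \ref{main} give
(c).

Conversely, assume (a), (b) and (c). In each non-homogeneous tube, the partition
of $\C$ is the common refinement of two $r$-partitions with periodic blocks. If
it has a periodic block, take it twice; otherwise use Lemma \ref{two}. Lemma
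\ref{realize} and \eqref{prescribe} now give weights $\theta_1,\theta_2$,
vanishing at $\delta$, with $\C=\R(\theta_1)\cap\R(\theta_2)$. Both
$\R(\theta_i)$ are semi-stable, by Lemma \ref{typeii} and Theorem \ref{main}.
The quasi-simple of a homogeneous tube gives a loop in $Q_\C$, so $\C$ is not of
type (i). By (c), it is not of type (ii). Hence it is not semi-stable.

Finally, by \eqref{height}, $\R(\theta)$ depends only on the relative order of
$h(0),\dots,h(r-1)$ in the finitely many non-homogeneous tubes. So there are
finitely many categories $\R(\theta)$ with $\theta(\delta)=0$, and they have
finitely many intersections.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BST} T.~Br\"ustle, D.~Smith and H.~Treffinger,
\emph{Wall and chamber structure for finite-dimensional algebras},
Adv. Math. 354 (2019), 106746.

\bibitem{Ch} Y.~Cheng,
\emph{Categorifications of noncrossing partitions of type B and affine type A},
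arXiv:2611.00966.

\bibitem{CBl} W.~Crawley-Boevey,
\emph{Lectures on representations of quivers}, lecture notes, Oxford, 1992.

\bibitem{CB} W.~Crawley-Boevey,
\emph{Exceptional sequences of representations of quivers},
CMS Conf. Proc. 14 (1993), 117--124.

\bibitem{Di} N.~Dichev,
\emph{Thick subcategories for quiver representations},
Ph.D. thesis, Universit\"at Paderborn, 2009.

\bibitem{HR} E.~J.~Hanson and N.~Reading,
\emph{Para-exceptional sequences for tame hereditary algebras and
McCammond-Sulway lattices}, arXiv:2510.16177.

\bibitem{IPT} C.~Ingalls, C.~Paquette and H.~Thomas,
\emph{Semi-stable subcategories for Euclidean quivers},
Proc. London Math. Soc. 110 (2015), 805--840; arXiv:1212.1424.

\bibitem{IT} C.~Ingalls and H.~Thomas,
\emph{Noncrossing partitions and representations of quivers},
Compos. Math. 145 (2009), 1533--1562.

\bibitem{King} A.~D.~King,
\emph{Moduli of representations of finite-dimensional algebras},
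Quart. J. Math. Oxford 45 (1994), 515--530.

\bibitem{Kr} H.~Krause,
\emph{The category of finite strings}, arXiv:2109.05745.

\bibitem{MP} K.~Mousavand and C.~Paquette,
\emph{A proof of the second brick-Brauer-Thrall conjecture for $E$-infinite
algebras}, arXiv:2609.31417.

\bibitem{Ri} C.~M.~Ringel,
\emph{Representations of $K$-species and bimodules},
J. Algebra 41 (1976), 269--302.

\bibitem{Ri2} C.~M.~Ringel,
\emph{Lattice structure of torsion classes for hereditary artin algebras},
arXiv:1402.1260.

\bibitem{SS} D.~Simson and A.~Skowro\'nski,
\emph{Elements of the representation theory of associative algebras, Vol.~2},
Cambridge University Press, 2007.

\bibitem{Yu} T.~Yurikusa,
\emph{Wide subcategories are semistable},
Doc. Math. 23 (2018), 35--47.

\end{thebibliography}

\end{document}
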